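\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\rest}{\restriction}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
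\newtheorem{question}[theorem]{Question}

\begin{document}

\title{The Woodin cardinals of HOD and the supercompactness of $\omega_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assume $AD_\bR+DC$ and Hod Pair Capturing (HPC). We show that if $\xi<\Theta$ is a successor cardinal of $\HOD$, then the next Woodin cardinal of $\HOD$ is the least ordinal onto which there is no ordinal definable surjection from $\xi^\omega$. Using this and the square theorem of Steel and Trang, we show that if $\Theta$ is regular and $\omega_1$ is $\Theta^+$-supercompact, then $\HOD$ has a Woodin cardinal strictly between $\theta_\alpha$ and $\theta_{\alpha+1}$ for stationarily many $\alpha$. Conversely, $\omega_1$ such Woodin cardinals above one regular $\theta_\alpha$ give a model of this much supercompactness. It follows that, in the presence of HPC, $\Theta^+$-supercompactness of $\omega_1$ is strictly stronger than $\Theta$ being a strong cardinal. This answers a question of Atmai and Sargsyan.
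\end{abstract}

Under $AD_\bR$, $\omega_1$ is $\eta$-supercompact for every $\eta<\Theta$. The cost of continuing past $\Theta$ is a test problem for the theory of determinacy models that are not of the form $L(\wp(\bR))$. Trang \cite{Trang} showed that over $AD_\bR+``\Theta$ is regular'', $\Theta$-supercompactness of $\omega_1$ is equiconsistent with the measurability of $\Theta$. Atmai and Sargsyan \cite{AS} computed $\HOD$ in the minimal models of the latter theory. They introduced the theory $\Theta strong$, which is $AD_\bR+``\Theta$ is a strong cardinal'', and asked whether it yields the next degree of supercompactness (Question 2.5 of \cite{AS}). They also conjectured that full supercompactness is as strong as a Woodin limit of Woodin cardinals.

The progress since then has been on upper bounds. Gappo, M\"uller and Sargsyan \cite{GMS} obtained supercompactness past $\Theta$ from a hod mouse with a regular limit of Woodin cardinals and of strong cardinals. Blue, Larson and Sargsyan \cite{BLS1,BLS2} obtained full supercompactness in Nairian models, from less than a Woodin limit of Woodin cardinals, and they conjecture that it is equiconsistent with the failure of square everywhere. Goldberg and Sargsyan \cite{GS} analyzed the measures of these models. Our main theorem is a lower bound. It concerns the following theory.

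\begin{definition}
We say $\omega_1$ is $\eta$-supercompact if there is a countably complete, normal, fine ultrafilter on $\wp_{\omega_1}(\eta)$. We let $\Theta sc$ be the theory $ZF+AD_\bR+``\Theta$ is regular''$+``\omega_1$ is $\Theta^+$-supercompact''.
\end{definition}

We count $AD^+$ as part of $AD_\bR$. We write $(\theta_\alpha)$ for the Solovay sequence and $\Gamma_\beta$ for the collection of sets of reals of Wadge rank less than $\beta$. $\OD$ and $\HOD$ are computed in $L(\wp(\bR))$. We write $\OD^V_Z$ and $\HOD^V_Z$ for the notions computed in $V$ with the parameter $Z$.

We will show that $\Theta sc$ forces $\HOD$ to have Woodin cardinals which are not on the Solovay sequence. This does not yet happen in the minimal model of the Largest Suslin Axiom, LSA (see \cite{LSA}). The closest earlier result is an unpublished theorem of Sargsyan, stated as Theorem 2.6 of \cite{AS}. It gets a model of LSA from the assumption that the $\omega$-sequences from $(\theta_\alpha^+)^{\HOD}$ construct no new set of reals over $\Gamma_{\theta_\alpha}$.

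To find these Woodin cardinals we first need a description of them. Woodin showed that $\theta_0$ and each $\theta_{\alpha+1}$ are Woodin in $\HOD$, and Steel \cite{MPSC} showed, under HPC, that these are exactly the Woodin cutpoints. We will see that every Woodin cardinal which is not a limit of Woodin cardinals arises in a similar way, once $\bR$ is replaced by a space $\xi^\omega$.

\begin{definition}
For $\omega\le\xi<\Theta$, $\theta(\xi^\omega)$ is the least nonzero ordinal onto which there is no $\OD$ surjection from $\xi^\omega$.
\end{definition}

The following lemma, which is Solovay's argument about uniformization, shows that these ordinals stay below $\Theta$ even if arbitrary parameters are allowed.

\begin{lemma}\label{bounded}
Assume $AD_\bR$. For every set $Z$ and every $\beta<\Theta$ there is a nonzero $\gamma<\Theta$ onto which there is no $\OD^V_Z$ surjection from $\beta^\omega$.
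\end{lemma}
\begin{proof}
Let $B$ be a prewellordering of $\bR$ of length $\beta$. By uniformization, there is $f:\bR\to\bR$ such that $f(x)\notin\OD^V_{Z,B,x}$ for all $x$. Then $f$ is not $\OD^V$ from $Z$, $B$ and a real. Hence every $\OD^V_{Z,B}$ prewellordering of $\bR$ is Wadge reducible to $f$, and so the lengths of these prewellorderings are bounded in $\Theta$. An $\OD^V_Z$ surjection from $\beta^\omega$ onto $\gamma$ gives such a prewellordering of length $\gamma$.
\end{proof}

Our results have three limitations. First, we assume Steel's Hod Pair Capturing (HPC), which says that every Suslin, co-Suslin set is Wadge reducible to the strategy of a least branch hod pair. The analysis of Nairian models in \cite{BLS2} assumes it as well. Second, Lemma \ref{cofinality}, and through it the main theorem, uses the characterization of square in hod mice due to Steel and Trang. That theorem is stated in \cite{ST}, which proves the condensation theorem behind it and defers the rest of the proof to a sequel. Theorems \ref{woodins}, \ref{upper} and \ref{twomeasures} do not use it. Third, we do not obtain an equiconsistency. Our lower bound gives one Woodin cardinal between consecutive members of the Solovay sequence, and our upper bound uses $\omega_1$ of them.

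\section{The main theorem}

From now on we assume $ZF+AD_\bR+\mathrm{HPC}+\cf(\Theta)>\omega$. Hod premice and hod pairs are the least branch premice and least branch hod pairs of \cite{Book}. Given a hod pair $(\cP,\Sigma)$, $\cM_\infty(\cP,\Sigma)$ is the direct limit of its countable nondropping iterates. We write $\pi_{\cP}$ for the direct limit embedding when $\Sigma$ is clear. A \textit{level} of a premouse is a proper initial segment of it, so levels are $\omega$-sound. $\Hull^{\cN}(Y)$ is the set of points first order definable in $\cN$ from members of $Y$. As in \cite{BLS1}, Woodinness in a premouse is understood to be witnessed by its extender sequence.

We use four facts about hod pairs. The first collects Steel's comparison theorem and his computation of $\HOD$ (see \cite{Book} and \cite{MPSC}).

\begin{fact}\label{hod}
$V_\Theta\cap\HOD$ is the universe of a definable hod premouse $\cH$. Its Woodin cutpoints are exactly $\theta_0$ and the ordinals $\theta_{\alpha+1}$. Call $\zeta$ suitable if $\zeta=(\theta_{\alpha+1}^+)^{\cH}$ for some $\alpha$, and let $\cF_\zeta$ be the set of hod pairs whose direct limit is $\cH|\zeta$. Then the following hold for suitable $\zeta$.
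\begin{enumerate}
\item $\cF_\zeta$ is nonempty and closed under nondropping iterations. Given a member of $\cF_\zeta$ and a countable subset of $\cH|\zeta$, the member has an iterate $\cQ$ such that the subset is contained in the range of $\pi_\cQ$.
\item Any two members of $\cF_\zeta$ have a common nondropping iterate, which each of them reaches by a single normal tree.
\item If $\zeta^*>\zeta$ is suitable, $(\cQ,\Lambda)\in\cF_{\zeta^*}$ and $\pi_\cQ(\bar\zeta)=\zeta$, then $(\cQ|\bar\zeta,\Lambda_{\cQ|\bar\zeta})\in\cF_\zeta$, and its direct limit embedding is the restriction of $\pi_\cQ$.
\end{enumerate}
Moreover, HPC holds in every transitive model of $AD_\bR$ that contains the reals.
\end{fact}

Iteration embeddings are continuous at successor cardinals. So clause 1 implies that every successor cardinal of $\cH$ has cofinality $\omega$ in $V$.

The second fact is condensation for fully elementary hulls (see \cite{Book}, and \cite{ST} for a much finer version).

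\begin{fact}\label{condensation}
Suppose $\cN$ is a level of $\cH$, $\alpha=\rho_\omega(\cN)\in\cN$, $p\in\cN$, and $\beta<\alpha$ is a cardinal of $\cH$ such that $\Hull^\cN(\beta\cup\{p\})\cap\alpha=\beta$. Then the transitive collapse of this hull is a level of $\cH$ whose $\omega$th projectum is $\beta$.
\end{fact}

The third is the usual consequence of generic interpretability (Chapter 11 of \cite{Book}) and genericity iterations (Section 7 of \cite{Outline}).

\begin{fact}\label{interpretability}
For every formula $\varphi$ there is a formula $\varphi^*$, in the language with a predicate for the ground model, with the following property. Suppose $\zeta$, $\zeta^*$, $(\cQ,\Lambda)$ and $\bar\zeta$ are as in clause 3 above, and $\cH$ has infinitely many Woodin cardinals between $\zeta$ and $\zeta^*$. Suppose $g$ is $\cQ$-generic for a poset in $\cQ|\bar\zeta$ and $x\in(\cQ|\bar\zeta)[g]$. Then
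\[(HC,\in,\Lambda_{\cQ|\bar\zeta})\vDash\varphi[x]\iff\cQ[g]\vDash\varphi^*[x,\bar\zeta].\]
\end{fact}

The last is part of Theorem 1.2 of \cite{ST}, which extends a theorem of Schimmerling and Zeman to hod mice.

\begin{fact}[Steel--Trang]\label{square}
Suppose $(\cM,\Sigma)$ is a hod pair, $\kappa$ is a cardinal of $\cM$, and $\cM\vDash``\kappa^+$ exists and the set of $\nu<\kappa^+$ that index an extender is nonstationary''. Then $\cM\vDash\square_\kappa$.
\end{fact}

We can now state our description of the Woodin cardinals of $\cH$ and our main theorem.

\begin{theorem}\label{woodins}
Suppose $\xi$ is a successor cardinal of $\cH$. Then $\theta(\xi^\omega)$ is the least Woodin cardinal of $\cH$ above $\xi$.
\end{theorem}

\begin{theorem}[Main Theorem]\label{main}
Assume $\Theta sc+\mathrm{HPC}$. Then there is a club $C\subseteq\Theta$ of limit members of the Solovay sequence such that whenever $\kappa=\theta_\alpha\in C$ has uncountable cofinality, the least Woodin cardinal $\delta$ of $\cH$ above $\kappa$ is less than $\theta_{\alpha+1}$. Moreover, $\cH$ has an extender on its sequence with critical point $\kappa$ and index above $\delta$.
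\end{theorem}

The proof is divided into lemmas. The main point in Theorem \ref{woodins} is that, up to the next Woodin cardinal, a direct limit embedding is determined by its restriction to the preimage of $\xi$ and by one further ordinal (Lemma \ref{uniqueness}). It follows that a set which collapses $(\kappa^+)^\cH$ to $\kappa$, for a typical $\kappa$ of uncountable cofinality, also collapses every ordinal below the next Woodin cardinal (Lemma \ref{collapse}).

We then have to find one set that collapses $(\kappa^+)^\cH$ for many such $\kappa$ at once. We stack premice over $\cH$ (Lemma \ref{stack}) and show that the stack has countable cofinality (Lemma \ref{cofinality}). Here there is a difficulty, since the supercompactness measure only sees ordinals of countable cofinality. We pass to ordinals of uncountable cofinality by a covering argument (Lemma \ref{covering}).

\subsection{The uniqueness of direct limit embeddings}

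Suppose $\cT$ is a normal tree with models $\cM_\beta$, extenders $E_\beta$ and last model $\cQ$. We write $\lh(E)$ for the index of $E$ and $\lambda(E)$ for the largest cardinal of the initial segment at which $E$ is indexed. We use the following properties, which hold whether or not the extenders are of plus type in the sense of \cite{Book}.
\begin{itemize}
\item[(T1)] The indices increase, $\lh(E_\beta)=(\lambda(E_\beta)^+)^\cQ$, and the least disagreement between $\cM_\beta$ and $\cQ$ is at $\lh(E_\beta)$.
\item[(T2)] The predecessor of $\beta+1$ is the least $\varepsilon$ such that $\crit(E_\beta)<\lambda(E_\varepsilon)$.
\item[(T3)] If $E$ is used on a nondropping branch, then its generators are at most $\lambda(E)$ and are not moved later on the branch. The range of the branch embedding is disjoint from $[\crit(E),\lambda(E))$.
\end{itemize}
We also use the theorem of Martin and Steel that if $b_0\ne b_1$ are cofinal wellfounded branches of a normal tree $\cU$, then $\delta(\cU)$ is Woodin with respect to all of its subsets in $\cM_{b_0}\cap\cM_{b_1}$ (see \cite{MS} and Section 6 of \cite{Outline}). The last paragraph of the next proof is their zipper argument.

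\begin{lemma}\label{uniqueness}
Suppose that in $\cH$, $\rho$ is a Woodin cardinal or a limit of Woodin cardinals, $\xi=\rho^+$, and $\delta$ is the least Woodin cardinal above $\rho$. Let $\xi<\gamma<\delta$ and let $\zeta>(\delta^+)^\cH$ be suitable. Suppose $(\cP,\Sigma_0),(\cP,\Sigma_1)\in\cF_\zeta$ have direct limit embeddings $\pi_0,\pi_1$, that both of these send $(\bar\xi,\bar\gamma)$ to $(\xi,\gamma)$, and that $\pi_0\rest\bar\xi=\pi_1\rest\bar\xi$. Then $\pi_0\rest\bar\gamma=\pi_1\rest\bar\gamma$.
\end{lemma}
\begin{proof}
Let $(\cQ,\Lambda)$ be a common iterate, reached by normal trees $\cT_0,\cT_1$ with main branch embeddings $i_0,i_1$. Then $\pi_e=\pi_\cQ\circ i_e$. So $i_0$ and $i_1$ agree at $\bar\xi$, at $\bar\gamma$ and on $\bar\xi$. They agree on $\cP|\bar\xi$ as well, because its order of constructibility has type $\bar\xi$. Let $\rho',\xi',\gamma',\delta'$ be the preimages of $\rho,\xi,\gamma,\delta$ under $\pi_\cQ$. All four are in the range of both $i_0$ and $i_1$. We must show that $i_0\rest\bar\gamma=i_1\rest\bar\gamma$.

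\medskip
\textit{Claim 1.} Suppose $E$ is used in $\cT_0$ or $\cT_1$. If $\xi'<\lh(E)<\delta'$, then $\crit(E)>\xi'$. If $\lh(E)>\delta'$, then $\crit(E)\notin(\rho',\delta')$.

\smallskip
Let $\kappa=\crit(E)$ and let $\cK$ be the initial segment at which $E$ is indexed. The ultrapower of $\cK$ by its last extender sends $\kappa$ to $\lambda(E)$. It agrees with $\cK$ and with $\cQ$ below $\lh(E)$, which is its successor of $\lambda(E)$. So the following hold in $\cQ$: $\kappa$ is Woodin if and only if $\lambda(E)$ is; $\kappa$ is a limit of Woodin cardinals if and only if $\lambda(E)$ is; and if there is a Woodin cardinal in $(\kappa,\lambda(E))$, then $\kappa$ is a limit of Woodin cardinals.

Suppose $\kappa\le\xi'<\lh(E)$. Then $\kappa\le\rho'<\lambda(E)$. Whether $\kappa=\rho'$ or $\kappa<\rho'$, it follows that $\lambda(E)$ is Woodin or a limit of Woodin cardinals. Hence $\lambda(E)\ge\delta'$. This proves the first assertion. If $\rho'<\kappa<\delta'\le\lambda(E)$, then $\kappa$ is Woodin or a limit of Woodin cardinals, contrary to the choice of $\delta$. This proves Claim 1.

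\medskip
Fix one of the two trees. Let $a$ be least such that $a$ is the last node or $\lh(E_a)>\xi'$. Let $d$ be least such that $d$ is the last node or $\lh(E_d)>\delta'$.

\medskip
\textit{Claim 2.} The nodes $a$ and $d$ are on the main branch. The embedding from $\cM_a$ to $\cQ$ is the identity on $\xi'+1$, and the embedding from $\cM_d$ to $\cQ$ is the identity on $\delta'$.

\smallskip
Suppose $\beta\ge a$ and $E_\beta$ is used on the main branch. We have $\rho'<\lambda(E_\beta)$, and $\rho'$ is in the range of the main branch embedding. So by (T3), $\crit(E_\beta)>\rho'$, and hence $\crit(E_\beta)>\xi'$. Since $\lambda(E_\varepsilon)\le\rho'$ for $\varepsilon<a$, (T2) shows that the predecessor of $\beta+1$ is at least $a$. The least node of the main branch that is $\geq a$ must therefore be $a$ itself. If also $\beta\ge d$, then $\crit(E_\beta)\ge\delta'$ by Claim 1, and the same argument applies to $d$. This proves Claim 2.

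\medskip
By (T3), each element of $\cM_a$ has the form $i_{0,a}(f)(c)$ with $f\in\cP$ and $c\in[\rho'+1]^{<\omega}$. So $\cM_a$ and $i_{0,a}$ are determined by the restriction of $i_{0,a}$ to $\cP|\bar\xi$. By Claim 2, this restriction is the same for the two trees. Thus the two trees have the same model $\cR$ at their respective nodes $a$, with the same embedding from $\cP$ into $\cR$.

Let $\cU_e$ be the part of $\cT_e$ from $a$ to $d$. By Claim 1 and (T2), $\cU_e$ is a normal tree on $\cR$. By (T1), it always uses the extender at the least disagreement with $\cQ$, and it stops when there is no disagreement below $\delta'$. If $\cU_0=\cU_1$, we are done by Claim 2.

Otherwise they have a common initial segment $\cU$ of limit length for which they choose distinct branches $b_0$ and $b_1$. By (T1), every subset of $\delta(\cU)$ in $\cQ$ is in both $\cM_{b_0}$ and $\cM_{b_1}$. So $\delta(\cU)$ is Woodin in $\cQ$. As $\xi'<\delta(\cU)\le\delta'$, we get $\delta(\cU)=\delta'$. Hence $\cM_{b_e}$ is the model at the node $d$ of $\cT_e$, and $b_e$ does not drop.

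Let $\eta$ be the largest node in $b_0\cap b_1$. Let $j_e:\cM_\eta\to\cM_{b_e}$ be the branch embedding, and let $\kappa$ be the smaller of the two critical points. By Claim 2, $\gamma'$ is in the range of both $j_0$ and $j_1$. It is enough to show that $\gamma'<\kappa$, for then both $i_0$ and $i_1$ agree on $\bar\gamma$ with the embedding from $\cP$ to $\cM_\eta$. Let $F_e$ be the first extender used on $b_e$ after $\eta$ such that $\lambda(F_e)>\gamma'$, and let $n_e$ be the node to which it is applied. By (T3), $\crit(F_e)>\gamma'$. Let $\varepsilon$ be least such that $\lambda(E^\cU_\varepsilon)>\gamma'$. By (T2), $n_e\ge\varepsilon$. The extenders used on $b_e$ between $\eta$ and $n_e$ all come before $E^\cU_\varepsilon$, so $n_e=\max(\eta,\varepsilon)$. Thus $n_0=n_1$, and so both are $\eta$. Therefore $\kappa=\min(\crit(F_0),\crit(F_1))>\gamma'$.
\end{proof}

\subsection{Computation of $\theta(\xi^\omega)$}

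Theorem \ref{woodins} is the conjunction of the next two lemmas.

\begin{lemma}\label{lower}
Suppose $\xi$ is a successor cardinal of $\cH$ and $\delta$ is the least Woodin cardinal of $\cH$ above $\xi$. Then $\theta(\xi^\omega)\ge\delta$.
\end{lemma}
\begin{proof}
If there is no Woodin cardinal below $\xi$, then $\delta\le\theta_0\le\theta(\xi^\omega)$. Otherwise let $\rho$ be the supremum of the Woodin cardinals below $\xi$. Decreasing $\xi$, we may assume $\xi=(\rho^+)^\cH$. Fix $\gamma\in(\xi,\delta)$ and a suitable $\zeta>(\delta^+)^\cH$.

Suppose $u\in\xi^\omega$ and $x$ is a real coding a tuple $(\cP,\bar\xi,\bar\gamma,\beta,y)$, where $\beta<\bar\gamma$ and $y:\omega\to\bar\xi$ is onto. Suppose there is $\Sigma$ such that $(\cP,\Sigma)\in\cF_\zeta$ and its direct limit embedding $\pi$ satisfies $\pi(\bar\xi,\bar\gamma)=(\xi,\gamma)$ and $\pi\circ y=u$. We then set $F(x,u)=\pi(\beta)$. In all other cases we set $F(x,u)=0$. By Lemma \ref{uniqueness}, $F(x,u)$ does not depend on $\Sigma$. So $F$ is an $\OD$ function on $\bR\times\xi^\omega$, and it is onto $\gamma$ by clause 1 of Fact \ref{hod}.
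\end{proof}

The opposite inequality uses the chain condition of the extender algebra, in the manner of Hjorth \cite{Hjorth}. Bounds of this kind for Nairian models are proved in Section 10 of \cite{BLS1}. We give the proof in the form that we need.

\begin{lemma}\label{bound}
Suppose $\delta$ is Woodin in $\cH$ and $\omega\le\xi<\delta$. Then $\theta(\xi^\omega)\le\delta$.
\end{lemma}
\begin{proof}
Suppose not. By the $\Sigma_1$-reflection theorem of $AD^+$, there is $\eta<\Theta$ such that some surjection from $\xi^\omega$ onto $\delta$ is definable from ordinals over $L_\eta(\Gamma_\eta)$. Take the least $\eta$, and let $F$ be the surjection with the least definition. Fix a suitable $\zeta_0>\delta$. A transitive model of $ZF^-$ that contains $\bR$ and a member of $\cF_{\zeta_0}$ computes the direct limit embedding of that member, and so contains $\xi^\omega$. If the definition of $F$ from $\xi$ and $\delta$ succeeds in such a model, then it yields the true $F$.

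Choose a suitable $\zeta>\zeta_0$ so large that some such model, containing $\cF_{\zeta_0}$ and $L_\eta(\Gamma_\eta)$, is coded by a set Wadge reducible to each strategy in $\cF_\zeta$. Let $\zeta^*$ be as in Fact \ref{interpretability}. We consider pairs $(\cQ,\Lambda)\in\cF_{\zeta^*}$ in which $\xi,\delta,\zeta_0,\zeta$ have preimages $\xi_\cQ,\delta_\cQ,\zeta_{0,\cQ},\zeta_\cQ$. Over $(HC,\in,\Lambda_{\cQ|\zeta_\cQ})$ we can quantify over the sets Wadge reducible to $\Lambda_{\cQ|\zeta_\cQ}$. So by clause 3 of Fact \ref{hod}, the statement
\[y:\omega\to\xi_\cQ\ \text{ and }\ F(\pi_\cQ\circ y)=\pi_\cQ(\iota)\]
is expressed there by a formula $\varphi(y,\iota,\xi_\cQ,\delta_\cQ,\zeta_{0,\cQ})$ which does not depend on $\cQ$.

Let $\mathbb{B}_\cQ$ be the extender algebra of $\cQ$ at $\delta_\cQ$ for adding a subset $\dot y$ of $\omega\times\xi_\cQ$, formed using extenders with critical points above $\xi_\cQ$. In $\cQ$ it is complete and $\delta_\cQ$-c.c. For $\iota<\delta_\cQ$, let $b^\cQ_\iota$ be the Boolean value of the statement that $\varphi^*$ holds of $\dot y$, $\iota$ and the other parameters. Since $F$ is a function, Fact \ref{interpretability} shows that these values are pairwise incompatible.

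Fix one such pair $(\cP,\Sigma)$ and $\iota<\delta_\cP$. Let $u$ be such that $F(u)=\pi_\cP(\iota)$. There is an iterate $\cQ$ of $\cP$ and $y:\omega\to\xi_\cQ$ such that $u=\pi_\cQ\circ y$. Iterating further above $\xi_\cQ$, we may assume that $y$ is $\mathbb{B}_\cQ$-generic over $\cQ$. The image of $b^\cP_\iota$ in $\cQ$ then belongs to the generic filter, so $b^\cP_\iota\ne0$. Thus $(b^\cP_\iota:\iota<\delta_\cP)\in\cP$ is an antichain of size $\delta_\cP$, contradiction.
\end{proof}

The following is the form in which we will apply Theorem \ref{woodins}.

\begin{lemma}\label{collapse}
Suppose $\Theta$ is regular, $Z$ is a set and $W=\HOD^V_Z$. Then there is a club of $\kappa<\Theta$ with the following property. If $\cf(\kappa)>\omega$ and $\xi$ is a successor cardinal of $\cH$ with $\kappa<\xi<(\kappa^+)^W$, then the least Woodin cardinal of $\cH$ above $\xi$ is at most $(\kappa^+)^W$.
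\end{lemma}
\begin{proof}
For $\beta<\Theta$, let $h(\beta)$ be the least $\gamma$ given by Lemma \ref{bounded}. Our club is the set of infinite cardinals closed under $h$. Let $\kappa$ and $\xi$ be as in the statement, and let $\gamma>\xi$ be below the next Woodin cardinal. By Lemma \ref{lower}, and since $|\xi|^W=\kappa$, there is an $\OD^V_Z$ surjection $F:\kappa^\omega\to\gamma$. As $\cf(\kappa)>\omega$, we have $\gamma=\bigcup_{\beta<\kappa}F[\beta^\omega]$. Each $F[\beta^\omega]$ has order type less than $h(\beta)<\kappa$. The partial map sending $(\beta,i)\in\kappa\times\kappa$ to the $i$th element of $F[\beta^\omega]$ is onto $\gamma$ and belongs to $W$. So $\gamma<(\kappa^+)^W$.
\end{proof}

\subsection{Stacking over $\cH$}

For the rest of Section 1 we assume $\Theta sc$. We fix a measure $\mu$ on $\wp_{\omega_1}(\Theta^+)$ witnessing it, and ``almost all'' refers to $\mu$. The stack we build is a relative of the ones in \cite{JSSS} and \cite{Trang}.

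Suppose $\eta\le\Theta^+$ has uncountable cofinality, and set $\eta_\sigma=\sup(\sigma\cap\eta)$. By normality, each club in $\eta$ contains $\eta_\sigma$ for almost all $\sigma$. Also, if $f(\sigma)<\eta_\sigma$ for almost all $\sigma$, then there is $\beta<\eta$ such that $f(\sigma)<\beta$ for almost all $\sigma$. We call this \textit{weak normality}.

\begin{lemma}\label{thread}
Suppose $\eta\le\Theta^+$ has uncountable cofinality and $D_\sigma$ is club in $\eta_\sigma$ for almost all $\sigma$. Then unboundedly many $\beta<\eta$ are limit points of $D_\sigma$ for almost all $\sigma$.
\end{lemma}
\begin{proof}
Given $\beta_0<\eta$, use weak normality to let $\beta_{n+1}<\eta$ be least such that $D_\sigma\cap(\beta_n,\beta_{n+1})\ne\emptyset$ for almost all $\sigma$. By countable completeness, $\sup_n\beta_n$ is as required.
\end{proof}

Say $B\subseteq\Theta$ is \textit{amenable} if $B\cap\gamma\in\cH$ for all $\gamma<\Theta$. Given sets $B_\sigma\subseteq\Theta$, their \textit{limit} is the set of $\beta$ such that $\beta\in B_\sigma$ for almost all $\sigma$.

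Suppose the $B_\sigma$ are amenable and $\gamma<\Theta$. The image of $\mu$ under $\sigma\mapsto B_\sigma\cap\gamma$ is an ultrafilter on $\wp(\gamma)\cap\cH$, a set with an $\OD$ wellordering of length less than $\Theta$. By Kunen's theorem that ultrafilters on ordinals below $\Theta$ are $\OD$, this ultrafilter is $\OD$. In particular,
\begin{center}
(1) a limit of amenable sets is amenable.
\end{center}
The next proof adapts an argument of Ketonen \cite{Ketonen}.

\begin{lemma}\label{regular}
For almost all $\sigma$, $\Theta_\sigma$ is inaccessible in $\cH$.
\end{lemma}
\begin{proof}
Almost every $\Theta_\sigma$ is a limit cardinal of $\cH$. Suppose it is almost always singular there. Let $C_\sigma$ be the $\cH$-least cofinal subset of $\Theta_\sigma$ of order type less than $\Theta_\sigma$. By weak normality, there is an infinite $\beta<\Theta$ which bounds these order types for almost all $\sigma$. For $\gamma<\Theta$, let $h(\gamma)<\Theta$ be least such that $C_\sigma\cap[\gamma,h(\gamma))\ne\emptyset$ for almost all $\sigma$.

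For $\gamma<\Theta$, $h[\gamma]$ is bounded by some $\gamma^*<\Theta$. So $h\rest\gamma$ is definable from the image of $\mu$ under $\sigma\mapsto C_\sigma\cap\gamma^*$, and hence $h\rest\gamma\in\cH$. Let $\varepsilon=(\beta^+)^\cH$, and let $(\gamma_i:i\le\varepsilon)$ be the continuous sequence with $\gamma_0=0$ and $\gamma_{i+1}=h(\gamma_i)$. This sequence is in $\cH$, so $\cf^\cH(\gamma_\varepsilon)=\varepsilon$. But $\cf(\varepsilon)=\omega$. By countable completeness, $C_\sigma\cap\gamma_\varepsilon$ is then cofinal in $\gamma_\varepsilon$ for almost all $\sigma$. So $\cf^\cH(\gamma_\varepsilon)\le\beta$, contradiction.
\end{proof}

Suppose $\cN$ is an $\omega$-sound hod premouse such that $\cH\lhd\cN$ and $\rho_\omega(\cN)=\Theta$. Then $\cN=\Hull^\cN(\Theta)$. Let $T(\cN)\subseteq\Theta$ code the theory of $\cN$ with parameters from $\Theta$. Let $C_\cN$ be the club of limit cardinals $\beta$ of $\cH$ such that $\Hull^\cN(\beta)\cap\Theta=\beta$. For $\beta\in C_\cN$, let $\cN^\beta$ be the transitive collapse of $\Hull^\cN(\beta)$.

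We say $\cN$ is \textit{good} if $\cN^\beta\lhd\cH$ for unboundedly many $\beta\in C_\cN$. By Fact \ref{condensation}, this then holds for every $\beta\in C_\cN$. A level of a good premouse which properly extends $\cH$ and projects to $\Theta$ is good.

\begin{lemma}\label{stack}
Of any two good premice, one is an initial segment of the other. A subset of $\Theta$ is amenable if and only if it belongs to a good premouse.
\end{lemma}
\begin{proof}
Let $\cN_0,\cN_1$ be good, and work in the $ZFC$ model $L[\cN_0,\cN_1]$. If $\cN_0^\beta=\cN_1^\beta$ for unboundedly many $\beta$, then $T(\cN_0)=T(\cN_1)$, and so $\cN_0=\cN_1$. Otherwise we may assume that $\cN_0^\beta\lhd\cN_1^\beta$ for stationarily many $\beta$. By Fodor's lemma, one formula and one finite set of ordinals define $\cN_0^\beta$ in $\cN_1^\beta$ for unboundedly many $\beta$. In $\cN_1$ they define a level $\cK$ which projects to $\Theta$ and has $T(\cK)=T(\cN_0)$. Hence $\cN_0=\cK\lhd\cN_1$.

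If $B\subseteq\Theta$ is in a good $\cN$, then $B\cap\beta\in\cN^\beta$ for all large $\beta\in C_\cN$. So $B$ is amenable.

Conversely, suppose $B$ is amenable. For each limit cardinal $\alpha$ of $\cH$, let $\cK_\alpha$ be the least level of $\cH$ that projects to $\alpha$ and contains $\alpha$ and $B\cap\alpha$. Let $D_\alpha$ be the set of limit cardinals $\beta<\alpha$ of $\cH$ such that
\[\Hull^{\cK_\alpha}(\beta\cup\{B\cap\alpha\})\cap\alpha=\beta.\]
For $\beta\in D_\alpha$, this hull collapses to a level of $\cH$ by Fact \ref{condensation}. By elementarity and the minimality of $\cK_\alpha$, that level is $\cK_\beta$. So $(\cK_\beta,B\cap\beta)$ and $(\cK_\alpha,B\cap\alpha)$ have the same theory with parameters from $\beta$.

If $\alpha$ is inaccessible in $\cH$, then $D_\alpha$ is club in $\alpha$. By Lemmas \ref{thread} and \ref{regular}, the limit $D$ of the sets $D_{\Theta_\sigma}$ is unbounded in $\Theta$. Any $\beta<\beta'$ in $D$ belong to a common $D_\alpha$. So there is a unique elementary embedding from $(\cK_\beta,B\cap\beta)$ to $(\cK_{\beta'},B\cap\beta')$ which is the identity on $\beta$. The direct limit of these structures is wellfounded, as $\cf(\Theta)>\omega$. It is a good premouse containing $B$.
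\end{proof}

We let $\cS$ be the union of the good premice and set $\lambda=o(\cS)$. If $\cN$ is good, then $T(\cN)$ is amenable and is not in $\cN$. So there is no largest good premouse, $\Theta$ is the largest cardinal of $\cS$, and $\lambda\le\Theta^+$.

\subsection{The stack has countable cofinality}

\begin{lemma}\label{nocofinal}
Suppose that for almost all $\sigma$, $f_\sigma\in\cS$ is a partial function from $\Theta$ to $\lambda$. Let $Y$ be the set of $\tau$ for which there is $i<\Theta$ such that $f_\sigma(i)=\tau$ for almost all $\sigma$. Then $Y$ is bounded in $\lambda$.
\end{lemma}
\begin{proof}
For $\tau<\lambda$, let $\cN(\tau)$ be the least good premouse of height greater than $\tau$. Let $B_\sigma\subseteq\Theta$ code the set of pairs $(i,\beta)$ such that $\beta\in T(\cN(f_\sigma(i)))$. Then $B_\sigma\in\cS$. By (1) and Lemma \ref{stack}, the limit of the $B_\sigma$ belongs to some good $\cN$. For $\tau\in Y$, $T(\cN(\tau))$ is one of the sections of this limit. So it belongs to $\cN$, and hence $\cN(\tau)\lhd\cN$.
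\end{proof}

\begin{lemma}\label{cofinality}
$\cf(\lambda)=\omega$.
\end{lemma}
\begin{proof}
Suppose not. Write $\cS_\tau$ for $\cS$ cut off at $\tau$, with no last extender or branch.

\medskip
\textit{Claim 1.} For almost all $\sigma$, $\cS_{\lambda_\sigma}\prec\cS$.

\smallskip
By countable completeness, it is enough to prove $\Sigma_n$-elementarity for each $n$. This is clear for $n=0$. Assume it for $n$, and fix a limit $\tau\in(\Theta,\lambda)$. Let $(\psi_i:i<\Theta)\in\cS$ list the $\Pi_n$ formulas in one free variable with parameters from $\cS_\tau$. Let $f(i)$ be the least $\nu$ such that $\cS\vDash\psi_i[x]$ for some $x\in\cS_\nu$, if there is one. Let $f_\sigma\in\cS$ be defined in the same way over $\cS_{\lambda_\sigma}$. By the induction hypothesis, if $f(i)$ is defined then $f_\sigma(i)=f(i)$ for almost all $\sigma$. By Lemma \ref{nocofinal}, the range of $f$ has a supremum $g(\tau)<\lambda$. Almost every $\lambda_\sigma$ is closed under $g$, and then $\cS_{\lambda_\sigma}\prec_{n+1}\cS$. This proves Claim 1.

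\medskip
\textit{Claim 2.} There is a $\square_\Theta$-sequence of length $\lambda$ all of whose entries are in $\cS$.

\smallskip
No level of $\cS$ above $\Theta$ has a last extender with critical point below $\Theta$. Otherwise, passing to $\cN^\beta$ for a good $\cN$ above that level and a large $\beta$, we would find an extender of $\cH$ overlapping some $\theta_{\alpha+1}$. In particular, no level of $\cS$ whose largest cardinal is $\Theta$ has a last extender.

By Claim 1, $\cS\vDash ZFC^-$ and we can fix $\tau<\lambda$ such that $\cS_\tau\prec\cS$. No extender is indexed at $\tau$. Since $\cS_\tau$ is a limit of admissible levels, no branch is added at $\tau$ or at the next level $\cK$ of $\cS$ (see Section 2.1 of \cite{ST}). So the subsets of $\cS_\tau$ in $\cK$ are exactly those definable over $\cS_\tau$. It follows that $\tau=(\Theta^+)^\cK$. The levels with largest cardinal $\Theta$ give a club in $\tau$ which is in $\cK$ and contains no index of an extender.

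Now $(\cK,\Theta)$ is elementarily equivalent to a level of $\cH$ with a distinguished ordinal, and hence to such a level of a hod pair. By Fact \ref{square}, $\cK\vDash\square_\Theta$. So some formula with parameters defines a $\square_\Theta$-sequence of length $\tau$ over $\cS_\tau$. The same formula works over $\cS$. This proves Claim 2.

\medskip
Let $(C_\tau)$ be this sequence, and let $f_\sigma\in\cS$ be the increasing enumeration of $C_{\lambda_\sigma}$. Its domain is at most $\Theta$. By Lemma \ref{thread}, unboundedly many $\tau<\lambda$ are limit points of $C_{\lambda_\sigma}$ for almost all $\sigma$. For such $\tau$, coherence gives $f_\sigma(\mathrm{otp}(C_\tau))=\tau$ for almost all $\sigma$. This contradicts Lemma \ref{nocofinal}.
\end{proof}

\subsection{Covering at ordinals of uncountable cofinality}

Fix good premice $\cN_0\lhd\cN_1\lhd\cdots$ whose union is $\cS$, and let $X\subseteq\Theta$ code $(T(\cN_n):n<\omega)$.

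\begin{lemma}\label{covering}
There is a club of $\kappa<\Theta$ such that if $\cf(\kappa)>\omega$, then $(\kappa^+)^\cH<(\kappa^+)^{L[X]}$.
\end{lemma}
\begin{proof}
Let $C_0$ be the club of $\kappa\in\bigcap_nC_{\cN_n}$ such that $\cN_n\in\Hull^{\cN_{n+1}}(\kappa)$ for all $n$. For $\kappa\in C_0$ we have $\cN_0^\kappa\lhd\cN_1^\kappa\lhd\cdots\lhd\cH$, and all these levels project to $\kappa$. Let $\tau_\kappa=\sup_no(\cN_n^\kappa)$. Then $\tau_\kappa\le(\kappa^+)^\cH$, and $\tau_\kappa$ has cardinality $\kappa$ in $L[X]$. We will show that $\tau_\kappa=(\kappa^+)^\cH$ for the relevant $\kappa$.

If $i<\Theta$ codes a triple $(n,\varphi,a)$ with $a\in\Theta^{<\omega}$, let $A_i$ be the element of $\cN_n$ defined by $\varphi$ from $a$, provided that this is a subset of $\Theta$. Otherwise let $A_i=\emptyset$. By Lemma \ref{stack}, $(A_i:i<\Theta)$ lists the amenable sets. For $\kappa\in C_0$,
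\[\wp(\kappa)\cap\cH|\tau_\kappa=\{A_i\cap\kappa:i<\kappa\}.\]
For $u\in\Theta^\omega$, set $A_u=\bigcup_nA_{u(n)}$. If $A_u$ is amenable, let $g(u)$ be the least $i$ such that $A_u=A_i$. If it is not, let $g(u)$ be the least $\beta$ such that $A_u\cap\beta\notin\cH$. For $\beta<\Theta$, $\beta^\omega$ is a surjective image of $\bR$, so $g[\beta^\omega]$ is bounded in $\Theta$ by regularity. Our club is the set of $\kappa\in C_0$ such that $g[\beta^\omega]\subseteq\kappa$ for all $\beta<\kappa$. Fix such a $\kappa$ of uncountable cofinality, and set $\tau=\tau_\kappa$.

\medskip
\textit{Claim.} Suppose $A\in\cH$ is the union of an $\omega$-sequence of members of $\wp(\kappa)\cap\cH|\tau$. Then $A\in\cH|\tau$.

\smallskip
We have $A=A_u\cap\kappa$ for some $u\in\kappa^\omega$. Since $u$ is bounded in $\kappa$, $g(u)<\kappa$. But $A_u\cap\beta\in\cH$ for all $\beta<\kappa$. So $A_u$ is amenable, and $A=A_{g(u)}\cap\kappa\in\cH|\tau$. This proves the claim.

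\medskip
Suppose now that $\tau<(\kappa^+)^\cH$. Let $\cQ$ be the least level of $\cH$ of height at least $\tau$ that projects to $\kappa$, and let $n$ be such that $\rho_{n+1}(\cQ)=\kappa<\rho_n(\cQ)$. Then $\tau=o(\cQ)$ or $\tau=(\kappa^+)^\cQ$. In either case $\tau\le\rho_n(\cQ)$ and $\wp(\kappa)\cap\cQ\subseteq\cH|\tau$.

Let $\cR$ be the $n$th reduct of $\cQ$, an amenable structure of height $\rho_n(\cQ)$. By soundness, there is a finite $p$ such that the $\Sigma_1$ Skolem function $h$ of $\cR$, with parameter $p$, maps a subset of $\omega\times\kappa^{<\omega}$ onto $\cR$. Let $A\subseteq\kappa$ code the $\Sigma_1$ theory of $\cR$ with parameters from $\kappa\cup\{p\}$. Then $A\in\cH$ and $A\notin\cQ$.

For $\eta<\rho_n(\cQ)$, let $A^\eta$ and $h^\eta$ be the parts of $A$ and $h$ that are witnessed by stage $\eta$ of the $S$-hierarchy of $\cR$. By amenability, both are in $\cQ$. Let $\eta_m$ be least such that $o(\cN_m^\kappa)$ is in the range of $h^{\eta_m}$. If $\eta=\sup_m\eta_m$ were less than $\rho_n(\cQ)$, then $h^\eta$ would give a map in $\cQ$ from $\kappa$ cofinally into $\tau$. This is impossible. Hence $A=\bigcup_mA^{\eta_m}$. By the claim, $A\in\cH|\tau\subseteq\cQ$, contradiction.
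\end{proof}

\subsection{Proof of the main theorem}

Let $W=\HOD^V_X$. Let $C$ be the set of limit members of the Solovay sequence which belong to the club of Lemma \ref{covering} and to the club of Lemma \ref{collapse} for $Z=X$. Suppose $\kappa=\theta_\alpha\in C$ has uncountable cofinality, and let $\delta$ be the least Woodin cardinal of $\cH$ above $\kappa$.

By Lemma \ref{covering}, $(\kappa^+)^\cH<(\kappa^+)^W$. So by Lemma \ref{collapse},
\[\delta\le(\kappa^+)^W\le\kappa^+<\theta_{\alpha+1}.\]
The last inequality holds by the Coding Lemma.

By Fact \ref{hod}, $\delta$ is not a cutpoint of $\cH$. So there is $E$ on the sequence of $\cH$ with $\crit(E)<\delta<\lh(E)$. Since $\kappa$ is a limit of cutpoints, $\crit(E)\ge\kappa$. As in Claim 1 of Lemma \ref{uniqueness}, $\crit(E)$ is Woodin or a limit of Woodin cardinals. Hence $\crit(E)=\kappa$. This finishes the proof of Theorem \ref{main}.

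\section{The existence of models and some remarks}

We now compare $\Theta sc$ with $\Theta strong$. Following \cite{AS}, $\Theta$ is a \textit{strong cardinal} if for every $\nu$ there is a coherent, countably complete system $E=(E_a:a\in[\eta]^{<\omega})$ of $\bR$-complete ultrafilters on the sets $[\Theta]^{|a|}$ with the following property: for some $a$ and some $f:[\Theta]^{|a|}\to L_\Theta(\wp(\bR))$ in $\HOD_{E,\wp(\bR)}$,
\[[a,f]_E=V_\nu\cap\HOD_{E,\wp(\bR)}.\]
Here $\HOD_{E,\wp(\bR)}$ is computed in $V$, with $E$ and arbitrary sets of reals as parameters. We allow the length $\eta$ to be as large as necessary.

\begin{lemma}\label{strong}
Suppose $\kappa<\Theta$ is a limit member of the Solovay sequence, $\iota>\kappa$ is inaccessible in $\cH$, and $E$ is an extender on the sequence of $\cH$ with $\crit(E)=\kappa$ and $\lambda(E)>\iota$. Then $M=L_\iota(\Gamma_\kappa)[\cH]$ is a model of $ZF+\Theta strong+\mathrm{HPC}$, and $\Theta^M=\kappa$.
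\end{lemma}
\begin{proof}
Let $\Gamma=\Gamma_\kappa$, and let $N$ be the class of sets hereditarily $\OD$ from members of $\Gamma$. We use the following standard facts, due to Woodin (see Section 2 of \cite{CLSSSZ}). We have $\wp(\bR)\cap N=\Gamma$ and $L(\Gamma)\vDash AD_\bR$. $N$ is contained in a generic extension of $\HOD$ by a poset of size $\kappa$. For each $B\in\Gamma$, there are fewer than $\kappa$ many $\OD_B$ sets of reals, and $\HOD_B$ is a generic extension of $\HOD$ by a poset of size less than $\kappa$. It follows that $M\subseteq N$ is a model of $ZF+AD_\bR$ with $\Theta^M=\kappa$. By Fact \ref{hod}, $M\vDash\mathrm{HPC}$. The premouse $\cH|\kappa$ is the one computed in $L(\Gamma)$, and so it is definable in $M$.

For $a\in[\iota]^{<\omega}$, let $E^*_a$ be the filter generated by $E_a$ in $N$. For each $B\in\Gamma$, the ultrapower embedding $j$ of $\HOD$ by $E\rest\iota$ lifts to $\HOD_B$, by the L\'evy--Solovay argument. Every wellordered sequence of sets of ordinals in $N$ belongs to some $\HOD_B$. So in $N$, the $E^*_a$ are $\kappa$-complete ultrafilters, they form a coherent, countably complete system $E^*$, and ordinals are represented in its ultrapower as they are by $j$. For $\eta<\iota$, we have $E\rest\eta\in\cH|\iota$, so the restriction of $E^*\rest\eta$ to $M$ is in $M$. It is countably complete there, by the absoluteness of wellfoundedness.

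A function in $N$ from $[\kappa]^{|a|}$ to $\wp(\bR)$ has fewer than $\kappa$ values, so it is constant almost everywhere. Applying this to $u\mapsto\{x:u\in A_x\}$, where $(A_x:x\in\bR)$ is a family of sets in $E_a^*$, we see that $E^*_a$ is $\bR$-complete.

For $\beta\in a$, write $u_\beta$ for the coordinate of $u\in[\kappa]^{|a|}$ that corresponds to $\beta$. Suppose $\kappa\in a$, and $u\mapsto Z_u$ is a function in $N$ such that $\emptyset\ne Z_u\subseteq\Gamma_{u_\kappa}$ for almost all $u$. The least Wadge rank of a member of $Z_u$ is less than $u_\kappa$, so it has a constant value $\beta$ almost everywhere. Relative to a fixed member of $\Gamma$, the sets $Z_u\cap\Gamma_{\beta+1}$ are coded by sets of reals. So they too are constant almost everywhere. Hence
\begin{center}
(2) some $B\in\Gamma$ belongs to $Z_u$ for almost all $u$.
\end{center}

Given $\nu<\iota$, choose a limit $\gamma\in(\kappa,\iota)$ such that $V_{\nu+1}^M\in L_\gamma(\Gamma)[\cH]$. Consider the ultraproduct, by $E^*\rest(\gamma+1)$, of the structures $M_u=L_{u_\gamma}(\Gamma_{u_\kappa})[\cH]$. Each element of $M_u$ is definable in $M_u$ from ordinals and a member of $\Gamma_{u_\kappa}$. So (2) gives \L o\'s's theorem for this ultraproduct. Its ordinals are wellfounded, the collection it is built over is $\Gamma$, and its predicate is given by $j(\cH)$, which agrees with $\cH$ below $\iota$. It is therefore $L_\gamma(\Gamma)[\cH]$.

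By (2) again, each element of the ultraproduct is represented by a function definable from $\cH|\kappa$, ordinals and a member of $\Gamma$. Its values lie in $L_\kappa(\Gamma)$. This applies in particular to every subset of $V_\nu^M$ in $M$. So $\Theta$ is a strong cardinal in $M$.
\end{proof}

\begin{corollary}\label{answer}
$\Theta sc+\mathrm{HPC}$ proves that there is a transitive set $M\supseteq\bR$ such that $M\vDash ZF+\Theta strong+\mathrm{HPC}$ and $\Theta^M<\Theta$. Consequently, if $M_0$ has the least $\Theta$ among the transitive models of $ZF+\Theta strong+\mathrm{HPC}$ containing the reals, then $M_0$ has no transitive submodel of $\Theta sc$ containing the reals.
\end{corollary}
\begin{proof}
For the first assertion, take $\kappa$, $\delta$ and $E$ from Theorem \ref{main}, and apply Lemma \ref{strong} to an inaccessible $\iota\in(\kappa,\delta)$ of $\cH$. For the second, such a submodel would satisfy HPC, by Steel's theorem that HPC passes to smaller models of $AD_\bR$ \cite{MPSC}. The first assertion, applied inside it, would then contradict the minimality of $M_0$.
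\end{proof}

Question 2.5 of \cite{AS} asks whether $\Theta strong$ implies that there is a model of $\Theta sc$. For models containing the reals, Corollary \ref{answer} shows that it does not, provided that $\Theta strong+\mathrm{HPC}$ is consistent. That consistency follows from the existence of a minimal Nairian model under the hypotheses of Theorem 1.3 of \cite{BLS2}, since such a model satisfies $\Theta sc+\mathrm{HPC}$. The corollary also shows that $\Theta sc+\mathrm{HPC}$ has strictly greater consistency strength than $\Theta strong+\mathrm{HPC}$.

The other half of Theorem \ref{woodins} gives a partial converse to the main theorem. Where the constructions in \cite{GMS} and \cite{BLS1} use an inaccessible limit of Woodin cardinals, it uses $\omega_1$ Woodin cardinals above a regular member of the Solovay sequence.

\begin{theorem}\label{upper}
Suppose $\kappa=\theta_\alpha<\Theta$ is regular, $\alpha$ is a limit ordinal, and $\cH$ has uncountably many Woodin cardinals between $\theta_\alpha$ and $\theta_{\alpha+1}$. Let $\eta$ be the supremum of the first $\omega_1$ of them, and let $N$ be the class of sets hereditarily $\OD$ from a member of $\eta^\omega$. Then $\wp(\bR)\cap N=\Gamma_\kappa$ and $N\vDash\Theta sc+\mathrm{HPC}$.
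\end{theorem}
\begin{proof}
Since $\eta$ is singular in $\cH$, $\eta<\theta_{\alpha+1}$. Each $s\in\eta^\omega$ belongs to $\xi^\omega$ for some $\xi\in(\kappa,\eta)$. An $\OD_s$ surjection from $\bR$ or from $\kappa$ onto $\eta$ would give, on letting $s$ vary, an $\OD$ surjection from $\xi^\omega$ onto $\eta$. Lemma \ref{bound} rules this out. So $(\kappa^+)^N\le\eta$, and $N$ has no prewellordering of $\bR$ of length $\eta$.

Such a prewellordering is $\OD$ from any set of Wadge rank $\theta_\alpha$ and a real. Hence $\wp(\bR)\cap N\subseteq\Gamma_\kappa$. For the reverse inclusion, let $\zeta<\kappa$ be suitable. Suppose two pairs in $\cF_\zeta$ have the same premouse and the same direct limit embedding. Then they have the same embedding into a common iterate, and so they are equal by pullback consistency. Thus each member of $\cF_\zeta$ is $\OD$ from a member of $\kappa^\omega$. These strategies are Wadge cofinal in $\Gamma_\kappa$, so $\Gamma_\kappa\subseteq N$.

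It follows that $N\vDash ZF+AD_\bR+\mathrm{HPC}$ and that $\Theta^N=\kappa$ is regular. The supercompactness measure on $\wp_{\omega_1}(\eta)$ is unique by \cite{Woodin}, and hence is $\OD$. As $\wp_{\omega_1}(\eta)\subseteq N$, its restriction to $N$ witnesses in $N$ that $\omega_1$ is $\eta$-supercompact. Finally, $(\Theta^+)^N\le\eta$.
\end{proof}

When $\Theta$ carries a measure that sees ordinals of uncountable cofinality, the covering argument is not needed, and Lemma \ref{collapse} gives many more Woodin cardinals. Goldberg and Sargsyan \cite{GS} showed that $\Theta^+$ can be measurable.

\begin{theorem}\label{twomeasures}
Assume $DC$. Suppose $\Theta^+$ is measurable and $U$ is a normal measure on $\Theta$ concentrating on ordinals of uncountable cofinality. Then for $U$-almost all $\theta_\alpha$, $\cH$ has an inaccessible limit of Woodin cardinals strictly between $\theta_\alpha$ and $\theta_{\alpha+1}$.
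\end{theorem}
\begin{proof}
Let $j$ be the ultrapower embedding by $U$, formed using all functions in $V$. It is elementary on each definably wellordered model. For $Y\subseteq\Theta$, let $W_Y=\HOD^V_{Y,U}$. Then $j(W_Y)\subseteq W_Y$, so these two models have the same subsets of $\Theta$. Since $\Theta^+$ is measurable, it is inaccessible in each $W_Y$, and hence in $j(\cH)$.

Fix $\gamma\in(\Theta,\Theta^+)$. Let $\xi=(\gamma^+)^{j(\cH)}$, and let $Y$ code a wellordering of $\Theta$ of type $\xi$. Then $\xi<(\Theta^+)^{j(W_Y)}$. By Lemma \ref{collapse} and \L o\'s's theorem, $j(\cH)$ has a Woodin cardinal in the interval $(\xi,(\Theta^+)^{W_Y}]$. So $\Theta^+$ is an inaccessible limit of Woodin cardinals in $j(\cH)$. Each $(\Theta^+)^{W_Y}$ is at most $[\kappa\mapsto\kappa^+]_U$, and hence so is $\Theta^+$. Since $\theta_\alpha^+<\theta_{\alpha+1}$, any function representing $\Theta^+$ gives the required cardinals.
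\end{proof}

We finish with the problems that remain. Theorems \ref{main} and \ref{upper} leave a gap between one Woodin cardinal and $\omega_1$ of them. We expect the upper bound to be close to the truth. To prove this by our method, one would need versions of Lemmas \ref{cofinality} and \ref{covering} with $\HOD^V_Y$ in place of $\cH$, for arbitrary $Y\subseteq\Theta$.

\begin{conjecture}
Assume $\Theta sc+\mathrm{HPC}$. Then for every $\beta<\omega_1$ there is $\alpha$ such that the Woodin cardinals of $\cH$ between $\theta_\alpha$ and $\theta_{\alpha+1}$ have order type at least $\beta$.
\end{conjecture}

The statement of Theorem \ref{woodins} makes sense without hod mice, and Woodin's theorem that $\theta_0$ is Woodin in $\HOD$ does not use them.

\begin{question}
Assume $AD^++V=L(\wp(\bR))$, but not HPC. If $\xi<\Theta$ is a successor cardinal of $\HOD$, must $\theta(\xi^\omega)$ be Woodin in $\HOD$?
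\end{question}

\begin{thebibliography}{99}

\bibitem{AS} R. Atmai and G. Sargsyan, \emph{Hod up to $AD_\bR+\Theta$ is measurable}, Ann. Pure Appl. Logic 170 (2019).

\bibitem{BLS1} D. Blue, P. B. Larson and G. Sargsyan, \emph{Nairian models}, arXiv:2501.18958.

\bibitem{BLS2} D. Blue, P. B. Larson and G. Sargsyan, \emph{The failure of square at all uncountable cardinals is weaker than a Woodin limit of Woodin cardinals}, arXiv:2602.13077.

\bibitem{CLSSSZ} A. E. Caicedo, P. B. Larson, G. Sargsyan, R. Schindler, J. R. Steel and M. Zeman, \emph{Square principles in $\mathbb{P}_{\max}$ extensions}, Israel J. Math. 217 (2017).

\bibitem{GMS} T. Gappo, S. M\"uller and G. Sargsyan, \emph{Chang models over derived models with supercompact measures}, arXiv:2307.08607.

\bibitem{GS} G. Goldberg and G. Sargsyan, \emph{Measures in Nairian models, I}, arXiv:2610.19088.

\bibitem{Hjorth} G. Hjorth, \emph{Some applications of coarse inner model theory}, J. Symbolic Logic 62 (1997).

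\bibitem{JSSS} R. Jensen, E. Schimmerling, R. Schindler and J. R. Steel, \emph{Stacking mice}, J. Symbolic Logic 74 (2009).

\bibitem{Ketonen} J. Ketonen, \emph{Strong compactness and other cardinal sins}, Ann. Math. Logic 5 (1972).

\bibitem{MS} D. A. Martin and J. R. Steel, \emph{Iteration trees}, J. Amer. Math. Soc. 7 (1994).

\bibitem{LSA} G. Sargsyan and N. Trang, \emph{The Largest Suslin Axiom}, arXiv:2112.04396.

\bibitem{Outline} J. R. Steel, \emph{An outline of inner model theory}, Handbook of Set Theory, Springer, 2010.

\bibitem{Book} J. R. Steel, \emph{A Comparison Process for Mouse Pairs}, Lecture Notes in Logic 51, Cambridge University Press, 2022.

\bibitem{MPSC} J. R. Steel, \emph{Mouse pairs and Suslin cardinals}, available on the author's web page.

\bibitem{ST} J. R. Steel and N. Trang, \emph{Condensation for mouse pairs}, arXiv:2207.03559.

\bibitem{Trang} N. Trang, \emph{Supercompactness can be equiconsistent with measurability}, Notre Dame J. Formal Logic 62 (2021).

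\bibitem{Woodin} W. H. Woodin, \emph{AD and the uniqueness of the supercompact measures on $P_{\omega_1}(\lambda)$}, Cabal Seminar 79--81, Lecture Notes in Math. 1019, Springer, 1983.

\end{thebibliography}
\end{document}
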